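\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf Fisher zeros of the Ising model\\ on a typical regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
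\maketitle

\begin{abstract}
We study the complex zeros of the Ising partition function of a single random $k$-regular graph, for every $k\ge3$. Near the ferromagnetic critical point they follow the anti-Stokes curve of the averaged partition function. Near the imaginary axis, beyond the Kesten--Stigum radius, they instead fill a two-dimensional region with an explicit density. On that part of the axis they converge locally to the zeros of the Gaussian entire function. The main tool is an extension of Beckner's two-point inequality beyond the hypercontractive range.
\end{abstract}

\section{Introduction}

The subject of this article is the polynomial
\begin{equation}\label{eq:Z}
Z_G(\lambda):=\sum_{\gamma\subseteq E_G\text{ Eulerian}}\lambda^{|\gamma|}
=2^{-n}\sum_{\sigma\in\{\pm1\}^{V_G}}\ \prod_{uv\in E_G}(1+\lambda\sigma_u\sigma_v),
\end{equation}
where $G$ is a random $k$-regular graph on $n$ vertices and $k\ge3$ is fixed. An edge set is Eulerian if all its degrees are even. For $\lambda=\tanh(\beta J)$, the polynomial $Z_G$ is the zero-field Ising partition function up to an elementary factor. Its zeros are the Fisher zeros of $G$ \cite{Fis65}.

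Wiesmann \cite{Wie26} showed that the zeros of a class of polynomials counting edge-coloured graphs accumulate along anti-Stokes curves. His principal example is a constant multiple of the average $\E Z_G$, and he interprets its zeros as Fisher zeros of a random regular graph; see also \cite{DJJS01,BRW26}. For complex $\lambda$, however, different graphs cancel in the average, which therefore need not describe any one of them. We ask where the zeros lie when one graph is sampled and kept fixed.

The answer involves a single function. Put $\kappa=k-1$, and let $f(w)=0$ for $0\le w\le1/\kappa$. For $1/\kappa<w<1$, let $h>0$ solve $\tanh h=w\tanh\kappa h$ and set
\begin{equation}\label{eq:f}
f(w):=\frac k2\log\frac{\cosh\kappa h}{\cosh h}-\frac{k-2}{2}\log\cosh kh .
\end{equation}
This is the free energy $\lim n^{-1}\log Z_G(w)$ of the ferromagnet \cite{DM10}. The precise form of the following statement is Theorem~\ref{thm:main}.

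\begin{maintheorem}[informal]
As $n\to\infty$, the zeros of a typical $k$-regular graph behave as follows.
\begin{enumerate}
\item[(a)] They avoid the lens $\kappa|\lambda|^2+(\kappa-1)|\Re\lambda|<1$.
\item[(b)] Near the critical point $1/\kappa$ they accumulate along the anti-Stokes curve $\Re f(\lambda)=0$.
\item[(c)] They fill a neighbourhood of the segments $\{\pm\ii y:\kappa^{-1/2}<y<1\}$. Their number per vertex and per unit area tends to
\[
\rho(\lambda)=\frac1\pi\,\frac{d}{dw}\bigl(wf'(w)\bigr)\Big|_{w=|\lambda|^2}>0 .
\]
\item[(d)] Magnified by $\sqrt n$ around any point of these segments, they converge to the zeros of the Gaussian entire function.
\end{enumerate}
\end{maintheorem}

The picture of limit curves is thus correct at the critical point, and false in an open set for every degree. The segments in (c) start at the corners of the lens, so the transition on the imaginary axis is located exactly. For cubic graphs the density is $3/\bigl(2\pi(3|\lambda|^2-1)^2\bigr)$.

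Earlier results on the Fisher zeros of a sampled regular graph concern their absence. Bencs, Huang, Lee, Liu and Regts \cite{BHLLR26}, and independently Chen, Wang and Zhang \cite{CWZ26}, proved that a thin strip around any compact part of the antiferromagnetic interval $(-\kappa^{-1/2},0]$ is zero-free. Part (a) neither contains this result nor follows from it. Zeros that fill an area are known for anisotropic planar lattices \cite{vSK84} and for the random energy model \cite{Der91}. For the latter, Kabluchko and Klimovsky \cite{KK14} also obtained Gaussian analytic functions as local limits. For spin glasses such regions have been predicted by replica and cavity calculations \cite{OT12,MMNOS10}. We know of no earlier proof for a random graph of bounded degree. All couplings in \eqref{eq:Z} are equal, so the effect comes from the geometry of the graph alone.

The proof of (c) and (d) rests on the asymptotics of all mixed moments of $Z_G$ and $\overline{Z_G}$. These are oscillatory integrals of growing dimension, and the difficulty is to decide which saddle points dominate. We write them as integrals over the unit sphere of $L^p(\{\pm1\}^d)$, with $p=k/\kappa$. There the integrand is controlled by the $L^p\to L^k$ norm of the noise operator $T_\lambda(g_0+g_1\sigma)=g_0+\lambda g_1\sigma$. For nonnegative weights, the link between moments and such norms is due to Galanis, \v Stefankovi\v c and Vigoda \cite{GSV15}.

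Beckner \cite{Bec75} proved that $T_{\ii y}$ is a contraction for $y^2\le1/\kappa$, and Weissler \cite{Wei79} found all $\lambda$ for which $T_\lambda$ is one; see \cite{HI26} for general exponents. We need the norm outside that range, and we prove
\[
\|T_{\ii y}\|_{L^p\to L^k}=e^{f(y^2)/k}\qquad(1/\kappa<y^2<1).
\]
The cases of equality on the cube show that the dominant saddles are exactly the pairings of copies of $Z_G$ with copies of $\overline{Z_G}$. This is Wick's formula. The influence of short cycles is removed by the conditioning method of Robinson, Wormald and Janson \cite{RW94,Jan95}. For (a) we use the tightness argument of \cite{BCG22,CWZ26}.

\medskip\noindent\textbf{Outline of the article.} Section~\ref{sec:moments} gives the integral formula for the moments and evaluates the contribution of one saddle. Section~\ref{sec:saddles} proves the two-point inequality (Theorem~\ref{thm:twopoint}) and deduces Wick's formula (Corollary~\ref{cor:wick}). The main theorem is proved in Section~\ref{sec:zeros}. Section~\ref{sec:connections} compares it with the averaged polynomial and applies it to real-time dynamics.

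\section{Moments of the partition function}\label{sec:moments}

Throughout, $\kappa=k-1$, $p=k/\kappa$, and $M=kn/2$ is an integer. Thus $p$ and $k$ are dual exponents and $p-1=1/\kappa$. Unless stated otherwise, $G$ comes from the configuration model, that is, from a uniform perfect matching of $kn$ half-edges. Conditioned on being simple, $G$ is a uniform simple $k$-regular graph.

Let $C_l$ be the number of cycles of length $l\ge1$ in $G$, and put $c_l=\kappa^l/(2l)$. We use two standard facts \cite{Wor99}. The $C_l$ converge, in distribution and with all joint moments, to independent Poisson variables $\sC_l$ with means $c_l$. With high probability, the cycles of bounded length are pairwise vertex-disjoint. In particular $G$ is simple with probability bounded away from zero.

For a possibly empty list $\bl=(l_1,\dots,l_j)$, let $X_{\bl}$ count the sequences of vertex-disjoint cycles with these lengths. Let $\mathsf X_{\bl}$ be its Poisson analogue, a product of falling factorials of the $\sC_l$.

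\begin{lemma}\label{lem:transfer}
Let $Y_n$ be bounded in $L^2$, let $Y\in L^2$, and suppose that $\E[Y_nX_{\bl}]\to\E[Y\mathsf X_{\bl}]$ for all $\bl$. Then $\E[Y_n\chi(C)]\to\E[Y\chi(\sC)]$ for every bounded function $\chi$ of finitely many coordinates.
\end{lemma}

\begin{proof}
The difference between $X_{\bl}$ and the corresponding product of falling factorials of the $C_l$ vanishes with high probability and has bounded moments. It therefore tends to zero in $L^2$, and the claim holds for polynomials $P$ in place of $\chi$. Polynomials are dense in $L^2$ of the Poisson law, and $\|(\chi-P)(C)\|_2\to\|(\chi-P)(\sC)\|_2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Let $\Omega$ be a finite set. Averages $\av{\cdot}$ and norms refer to the uniform probability measure on $\Omega$. A symmetric kernel $B\colon\Omega^2\to\CC$ acts on functions by $(Bt)(s)=\av{B(s,\cdot)t}$. We set
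\[
Z_G(B):=|\Omega|^{-n}\sum_{s\in\Omega^n}\prod_{uv\in E_G}B(s_u,s_v),\qquad Q_B(t):=\av{t\,Bt},\qquad \Sp:=\{t\in\CC^\Omega:\|t\|_p=1\}.
\]
The operator $T_\lambda$ has kernel $1+\lambda\sigma\sigma'$, so that
$\prod_{j}Z_G(\lambda_j)=Z_G(T_{\lambda_1}\otimes\dots\otimes T_{\lambda_d})$ with $\Omega=\{\pm1\}^d$.

Fix $\bl$, let $H=\sum l_i$, and place disjoint cycles of these lengths on the vertices $1,\dots,H$. For $\boldsymbol s\in\Omega^H$, let $B_{\bl}(\boldsymbol s)$ be the product of $B$ over the edges of these cycles. Given also nonnegative integers $\boldsymbol n=(n_s)_{s\in\Omega}$ with sum $n-H$, put
\[
m_s:=kn_s+(k-2)\,\#\{v\le H:s_v=s\},\qquad \alpha(s):=\frac{|\Omega|\,m_s}{2(M-H)} .
\]
Then $\av\alpha=1$.

\begin{proposition}\label{prop:integral}
With $t=\alpha^{1/p}e^{\ii\phi}\in\Sp$, we have
\begin{equation}\label{eq:integral}
\E[Z_G(B)X_{\bl}]=\frac{\E X_{\bl}}{|\Omega|^H}\sum_{\boldsymbol s,\boldsymbol n}B_{\bl}(\boldsymbol s)R(\boldsymbol s,\boldsymbol n)\int_{[0,2\pi]^\Omega}Q_B(t)^{M-H}e^{-2\ii(M-H)\av{\alpha\phi}}\frac{d\phi}{(2\pi)^{|\Omega|}} .
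\end{equation}
The numbers $R\ge0$ do not depend on $B$ and are bounded uniformly in $n$. Uniformly for $\alpha$ bounded away from zero,
\[
R\sim k^{(|\Omega|-1)/2}\prod_{v\le H}\alpha(s_v)^{(k-2)/k}.
\]
\end{proposition}

\begin{proof}
By symmetry, the left side is $\E X_{\bl}$ times the expectation of $Z_G(B)$ given one placement of the cycles. Fix the spins $\boldsymbol s$ on the cycles, and suppose that $n_s$ of the other vertices have spin $s$. There are $D=2(M-H)$ free half-edges, of which $m_s$ have spin $s$. Order them at random and match consecutive ones. This shows that the mean weight of the matching is
\[
\binom{D}{\boldsymbol m}^{-1}[\boldsymbol u^{\boldsymbol m}]\Bigl(\sum_{s,s'}B(s,s')u_su_{s'}\Bigr)^{D/2}.
\]
Cauchy's formula with $u_s=t(s)/|\Omega|$ gives \eqref{eq:integral}, where
\[
R=|\Omega|^{-(n-H)}\binom{n-H}{\boldsymbol n}\binom D{\boldsymbol m}^{-1}\prod_s\Bigl(\frac{\alpha(s)^{1/p}}{|\Omega|}\Bigr)^{-m_s}.
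\]
Write $m!=\psi(m)(m/e)^m$ and $\beta(s)=|\Omega|n_s/(n-H)$. Since $1-1/p=1/k$,
\[
R=\frac{\psi(n-H)}{\psi(D)}\prod_s\frac{\psi(m_s)}{\psi(n_s)}\cdot\prod_s\Bigl(\frac{\alpha(s)}{\beta(s)}\Bigr)^{n_s}\cdot\prod_{v\le H}\alpha(s_v)^{(k-2)/k}.
\]
The first factor is bounded by Stirling's formula, and the second is at most $1$ by Jensen's inequality. For $\alpha$ bounded below they tend to $k^{(|\Omega|-1)/2}$ and $1$ respectively, because $\alpha-\beta=O(1/n)$ and $\av\alpha=\av\beta=1$.
\end{proof}

In particular, a part of $\Sp$ on which $|Q_B|\le q$ contributes $O(n^{|\Omega|}q^{M-H})$ to \eqref{eq:integral}. So only the maxima of $|Q_B|$ on $\Sp$ need a closer look.

\begin{definition}
A \emph{saddle} of $B$ is a positive function $t\in\Sp$ with $Bt=q\,t^{p-1}$ for some $q>0$. Its \emph{value} is $q=Q_B(t)$, and its \emph{linearisation} is the operator $A\zeta:=B(t\zeta)/Bt$. Put $\av\zeta_t:=\av{t^p\zeta}$. The saddle is \emph{stable} if
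\[
\Re\av{\zeta A\zeta}_t<\av{(\Re\zeta)^2/\kappa+(\Im\zeta)^2}_t\qquad\text{for all }\zeta\ne0\text{ with }\av\zeta_t=0 .
\]
\end{definition}

The operator $A$ fixes the constants and is symmetric for the bilinear form $\av{\zeta\zeta'}_t$. We write $A^\circ$ for its restriction to $\{\av\zeta_t=0\}$. For a number $\eta$, a $2\times2$ determinant shows that
\begin{equation}\label{eq:disc}
\Re(\eta\zeta^2)\le(\Re\zeta)^2/\kappa+(\Im\zeta)^2\ \text{ for all }\zeta\in\CC\iff\kappa|\eta|^2+(\kappa-1)\Re\eta\le1,
\end{equation}
and likewise with strict inequalities and $\zeta\neq0$. Let $\mathcal D$ be the open disc of those $\eta$ for which the right side holds strictly. It contains $\{|\eta|<1/\kappa\}$ and the imaginary numbers with $|\eta|^2<1/\kappa$. If $A^\circ$ is diagonal in a real orthonormal basis and its eigenvalues lie in $\mathcal D$, then the saddle is stable.

\begin{proposition}\label{prop:laplace}
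Let $t_0$ be a stable saddle of $B_0$, and let $\mathcal N$ be a sufficiently small rotation-invariant neighbourhood of the circle $\{e^{\ii c}t_0\}$ in $\Sp$. Suppose that $t$ is a saddle of $B$, with value $q$ and linearisation $A$, and that $(B,t)$ is close enough to $(B_0,t_0)$. Then, uniformly in $(B,t)$, the contribution of $\mathcal N$ to \eqref{eq:integral} is
\[
q^M\Bigl(\det(1-\kappa A^\circ)^{-1/2}\prod_ic_{l_i}\tr A^{l_i}+o(1)\Bigr).
\]
The square root is the product of the principal roots over the eigenvalues.
\end{proposition}

\begin{proof}
The integrand is invariant under $\phi\mapsto\phi+c$. We may therefore consider the points $te^\zeta$, where $\zeta=x+\ii\phi$ is small, $\av\phi_t=0$ and $\av{e^{px}}_t=1$. The last condition gives $\av x_t=-\frac p2\av{x^2}_t+O(|x|^3)$. Since $Q_B(te^\zeta)=q\av{e^\zeta Ae^\zeta}_t$ and $\av{\alpha\phi}=\av{e^{px}\phi}_t$, we get
\begin{align*}
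\log\frac{Q_B(te^\zeta)}q-2\ii\av{\alpha\phi}
&=\av{-px^2+\zeta^2+\zeta A\zeta-2\ii p\,x\phi}_t+O(|\zeta|^3)\\
&=-\av{x^2/\kappa+\phi^2+2\ii x\phi/\kappa-\zeta A\zeta}_t+O(|\zeta|^3).
\end{align*}
Stability is an open condition, so the real part is at most $-c|\zeta|^2$ on $\mathcal N$. Rescale $\zeta$ by $n^{-1/2}$. The sum over $\boldsymbol n$ becomes a Riemann sum, and dominated convergence yields a Gaussian integral with matrix
\[
\begin{pmatrix}1/\kappa-A^\circ&\ii(1/\kappa-A^\circ)\\ \ii(1/\kappa-A^\circ)&1+A^\circ\end{pmatrix}.
\]
Its determinant is $\det\bigl(p(1/\kappa-A^\circ)\bigr)$. The real part of the matrix stays positive definite when $A^\circ$ is replaced by $sA^\circ$ with $0\le s\le1$, and this fixes the branch of the square root.

For $H=0$ the contribution is thus $q^M\bigl(K(t)\det(1-\kappa A^\circ)^{-1/2}+o(1)\bigr)$, where $K(t)$ depends only on $t$. To find it, take $B(s,s')=t(s)^{p-1}t(s')^{p-1}$. Then $Z_G(B)=1$, $q=1$ and $A^\circ=0$. Moreover $|Q_B|<1$ off the circle through $t$, by H\"older's inequality. Hence $K(t)=1$.

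For $H>0$ there is the additional factor
\[
\E X_{\bl}\;q^{-H}|\Omega|^{-H}\sum_{\boldsymbol s}B_{\bl}(\boldsymbol s)\prod_{v\le H}t(s_v)^{(k-2)/\kappa}=\E X_{\bl}\prod_i\tr\bigl(q^{-1}B\,t^{(k-2)/\kappa}\bigr)^{l_i},
\]
where $t$ acts by multiplication. The operator in brackets is $t^{1/\kappa}At^{-1/\kappa}$, and $\E X_{\bl}\to\prod c_{l_i}$.
\end{proof}

\section{Saddle points near the imaginary axis}\label{sec:saddles}

We now find the maxima of $|Q_B|$ when $B$ is a tensor product of operators $T_{\pm\ii y}$. By H\"older's inequality, $|Q_B|\le\|B\|_{p\to k}$ on $\Sp$. We compute this norm first on two points and then on the cube, in both cases with all extremisers.

\subsection{Step 1: a two-point inequality}

\begin{lemma}\label{lem:real}
Let $0<w<1$ and $N=N(w):=e^{f(w)/k}$. Then $\|T_{\sqrt w}\,g\|_2\le N\|g\|_p$ for all $g\colon\{\pm1\}\to\RR$. The extremisers are the constants if $w\le1/\kappa$. Otherwise they are the multiples of $1\pm\xi\sigma$, where $\xi:=\tanh\kappa h$. In the latter case, with $\theta:=\sinh2h/\sinh2\kappa h<1/\kappa$,
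\begin{equation}\label{eq:density}
\bigl(wf'(w)\bigr)'=\frac k2\,\frac{\xi^2}{(1+w\xi^2)^2}\,\frac{1+\kappa\theta}{1-\kappa\theta}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Exchanging $g_0$ and $g_1$ preserves the norm of $g=g_0+g_1\sigma$. So a maximiser of $(g_0^2+wg_1^2)/\|g\|_p^2$ is a multiple of $1+\sigma\tanh x$ with $|x|\le\infty$. The ratio is then $(\cosh^2x+w\sinh^2x)/(\cosh px)^{2/p}$. Its logarithmic derivative is
\[
2\tanh\bigl(x+\operatorname{artanh}(w\tanh x)\bigr)-2\tanh(x+x/\kappa),
\]
which for $x>0$ has the sign of $w-\tanh(x/\kappa)/\tanh x$. The function $h\mapsto\tanh h/\tanh\kappa h$ has logarithmic derivative $2(1-\kappa\theta)/\sinh2h>0$, and increases from $1/\kappa$ to $1$. This identifies the maximisers, and substituting $x=\kappa h$ gives \eqref{eq:f}. Differentiating the maximum gives $wf'=\frac k2\,w\xi^2/(1+w\xi^2)$. Finally, $w\xi^2=\tanh h\tanh\kappa h$ has logarithmic derivative $2(1+\kappa\theta)/\sinh2h$ in $h$, and \eqref{eq:density} follows.
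\end{proof}

For the rest of this section, fix $\kappa^{-1/2}<y<1$ and put $w=y^2$.

\begin{theorem}\label{thm:twopoint}
Let $T=T_{\pm\ii y}$. For every $g\colon\{\pm1\}\to\CC$ we have $\|Tg\|_k\le N\|g\|_p$. Equality holds exactly for the multiples of $1\pm\xi\sigma$ and of $1\pm\ii y\xi\sigma$.
\end{theorem}

\begin{proof}
Take $T=T_{\ii y}$, and let $(g,g')$ maximise $|\av{g'Tg}|/(\|g\|_p\|g'\|_p)$. The maximum is the norm of $T$. If $g$ is real, then $|Tg|$ is constant and $\|Tg\|_k=\|T_yg\|_2$. So the norm is at least $N$. Equality in H\"older's inequality gives
\begin{equation}\label{eq:EL}
Tg'\propto\bar g\,|g|^{p-2},\qquad Tg\propto\bar g'\,|g'|^{p-2}.
\end{equation}
If $g\propto1\pm\sigma$, these relations give $g'\propto1\mp\ii y\sigma$ and $Tg'\propto1\pm w\sigma$. This has no zero, contradicting the first relation. The same holds for $g'$. We may thus write $g=e^{z\sigma/2}$ and $g'=e^{z'\sigma/2}$, with $z=a+\ii\phi$ and $z'=a'+\ii\phi'$.

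Suppose that $a=0$. Then $Tg$ is real, so $g'$ is a multiple of a real function. By Lemma~\ref{lem:real} the norm equals $N$ and $g'\propto1\pm\xi\sigma$. Then \eqref{eq:EL} gives $g\propto1\mp\ii y\xi\sigma$. The case $a'=0$ is symmetric. It remains to exclude $aa'\ne0$.

Put $z_*=a/\kappa-\ii\phi$, and define $z_*'$ in the same way. Then \eqref{eq:EL} reads
\begin{equation}\label{eq:EL2}
\tanh\frac{z_*}2=\ii y\tanh\frac{z'}2,\qquad\tanh\frac{z'_*}2=\ii y\tanh\frac z2 .
\end{equation}
We use the identities
\[
\tanh\frac z2=\frac{\sinh a+\ii\sin\phi}{\cosh a+\cos\phi},\qquad m(a,\phi):=\Bigl|\tanh\frac z2\Bigr|^2=\frac{\cosh a-\cos\phi}{\cosh a+\cos\phi}.
\]
Comparing arguments in \eqref{eq:EL2} gives
\[
\sin\phi\sin\phi'=\sinh(a/\kappa)\sinh a'=\sinh(a'/\kappa)\sinh a .
\]
As $\sinh a/\sinh(a/\kappa)$ is strictly increasing in $|a|$, we get $|a|=|a'|$. Comparing moduli then gives $m(a/\kappa,\phi)\,m(a,\phi)=m(a/\kappa,\phi')\,m(a,\phi')$, so $\cos\phi=\cos\phi'$. Together these imply $z'\equiv\pm z$ modulo $2\pi\ii$. The form
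\[
\av{g'Tg}=\cosh\tfrac z2\cosh\tfrac{z'}2+\ii y\sinh\tfrac z2\sinh\tfrac{z'}2
\]
is unchanged when two of $z,z',y$ change sign, and the sign of $y$ plays no role below. So we may assume $z'=z$ and $a>0$. With $S_1=\sinh(a/\kappa)$ and $S_2=\sinh a$, we then have $\sin^2\phi=S_1S_2$.

We show that this point is not a local maximum. Define $\omega(z')$ near $z'=z$ by $\tanh(\omega/2)=\ii y\tanh(z'/2)$ and $\omega(z)=z_*$. Then
\[
\partial_z\log\av{g'Tg}=\tfrac12\tanh\tfrac{z+\omega(z')}2,\qquad z+z_*=pa,\qquad\eta:=\omega'(z)=\frac{\sinh z_*}{\sinh z}.
\]
Also $\log\|g\|_p=\frac1p\log\cosh(pa/2)$. Hence the second derivative of the logarithm of our ratio in the direction $(\zeta,-\zeta)$ is
\[
\frac{\Re(-\eta\zeta^2)-(\Re\zeta)^2/\kappa-(\Im\zeta)^2}{2\cosh^2(pa/2)} .
\]
By \eqref{eq:disc}, a maximum requires $\kappa|\eta|^2-(\kappa-1)\Re\eta\le1$. Substituting $\sin^2\phi=S_1S_2$, we find
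\[
|\eta|^2=\frac{S_1}{S_2},\qquad-\Re\eta=\frac{S_1(\cosh pa-1)}{S_1+S_2}=S_1\,\frac{\sinh\bigl((a+a/\kappa)/2\bigr)}{\cosh\bigl((a-a/\kappa)/2\bigr)}\ge S_1\tanh\frac a2 .
\]
Since $\kappa\ge2$, we have $\kappa S_1\ge a$ and $(\kappa-1)S_1\ge a/2$. Therefore
\[
\kappa|\eta|^2-(\kappa-1)\Re\eta\ge\frac a{\sinh a}+\frac a2\tanh\frac a2=\frac a2\coth\frac a2>1,
\]
a contradiction.
\end{proof}

\subsection{Step 2: the maxima on the cube}

\begin{proposition}\label{prop:cube}
Let $\lambda_1,\dots,\lambda_d\in\{\pm\ii y\}$ and $T=T_{\lambda_1}\otimes\dots\otimes T_{\lambda_d}$. Then $|Q_T|\le N^d$ on $\Sp$. Equality holds at $t\in\Sp$ if and only if
\[
t\propto\prod_{\{i,j\}\in\Pi}(1\pm\xi\sigma_i\sigma_j),
\]
with arbitrary signs, for a perfect matching $\Pi$ of $\{1,\dots,d\}$ in which $\lambda_i=\bar\lambda_j$ for every pair.
\end{proposition}

\begin{proof}
Fix $j$, and write $\sigma=(\sigma_j,\sigma')$, $T=T_j\otimes T'$ and $g=T_jt$. Induction on $d$, Minkowski's inequality and Theorem~\ref{thm:twopoint} give the usual tensorisation chain \cite{Bec75}:
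\begin{equation}\label{eq:tensor}
\|Tt\|_k\le N^{d-1}\bigl\|\|g\|_{L^p(\sigma')}\bigr\|_{L^k(\sigma_j)}\le N^{d-1}\bigl\|\|g\|_{L^k(\sigma_j)}\bigr\|_{L^p(\sigma')}\le N^d\|t\|_p .
\end{equation}
This proves the bound. Call $t\neq0$ \emph{extremal} if $\|Tt\|_k=N^d\|t\|_p$. In that case, for every $j$:
\begin{enumerate}
\item[(E1)] each fibre $t(\cdot,\sigma')$ is zero or an extremiser from Theorem~\ref{thm:twopoint};
\item[(E2)] $|g|$ is the product of a function of $\sigma_j$ and a function of $\sigma'$;
\item[(E3)] each $g(\pm1,\cdot)$ is zero or extremal for $T'$.
\end{enumerate}
Two-point extremisers have no zeros and the cube is connected, so $t$ has no zeros. The operator $T_j$ maps $1\pm\xi\sigma_j$ to a function of constant modulus, and maps $1\pm\lambda_j\xi\sigma_j$ to $1\mp w\xi\sigma_j$. By (E2), each direction $j$ is therefore of one of two types. It is \emph{real} if each fibre is a multiple of one of $1\pm\xi\sigma_j$. It is \emph{imaginary} if all fibres are multiples of $1+\epsilon\lambda_j\xi\sigma_j$ with one and the same sign $\epsilon$. This dichotomy holds for every extremal function.

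Now let $t\in\Sp$ satisfy $|Q_T(t)|=N^d$. Then $t$ is extremal and $|Tt|\propto|t|^{p-1}$. In an imaginary direction $|t|$ is constant while $|Tt|$ is not. So all directions are real, and we may take $t>0$. Write
\[
t=b_j(\sigma')\bigl(1+\xi\epsilon_j(\sigma')\sigma_j\bigr),\qquad b_j>0,\quad\epsilon_j=\pm1 .
\]
By (E3), the function $g(1,\cdot)=b_j(1+\lambda_j\xi\epsilon_j)$ is extremal. Its argument is $\vartheta\epsilon_j$ for a constant $\vartheta$ with $0<|\vartheta|<\pi/4$. Apply the dichotomy to this function. In a real direction $i$, the argument does not depend on $\sigma_i$. In an imaginary direction $i$, it changes by a fixed nonzero amount, which forces $\epsilon_j=\pm\sigma_i$. Hence $\epsilon_j$ is either constant or equal to $\pm\sigma_i$ for one $i$.

The part of $\log t$ that is odd in $\sigma_j$ equals $\kappa h\,\epsilon_j\sigma_j$, and is thus a single monomial of degree one or two. This holds for every $j$. So $t\propto\prod_I(1\pm\xi\prod_{j\in I}\sigma_j)$, where $I$ runs over a partition of $\{1,\dots,d\}$ into singletons and pairs. For such $t$,
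\[
|Q_T(t)|=\prod_I\frac{\bigl|1+\xi^2\prod_{j\in I}\lambda_j\bigr|}{\|1+\xi\sigma\|_p^2}.
\]
A pair with $\lambda_i\lambda_j=w$ contributes $N^2$, and a pair with $\lambda_i\lambda_j=-w$ contributes less. A singleton contributes less than $N$, because $|1\pm\ii y\xi^2|<(1+w\xi^2)^{1/2}=N\|1+\xi\sigma\|_p$ and $\|1+\xi\sigma\|_p>1$.
\end{proof}

\subsection{Step 3: Wick's formula}

Suppose that $\lambda\lambda'=w$. Then $T_\lambda\otimes T_{\lambda'}$ maps $1\pm\xi\sigma\sigma'\propto e^{\pm\kappa h\sigma\sigma'}$ to $1\pm w\xi\sigma\sigma'\propto e^{\pm h\sigma\sigma'}$. After normalisation these two functions are therefore saddles of value $N^2$. The symmetry $\sigma'\mapsto-\sigma'$ exchanges them. Let $A(\lambda,\lambda')$ be the linearisation at the first, and put $A(\lambda)=A(\lambda,\bar\lambda)$. Tensor products of saddles are saddles; their values multiply, and their linearisations are the tensor products.

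\begin{lemma}\label{lem:spectrum}
For $\lambda$ near $\ii y$, the eigenvalues of $A(\lambda)$ are $1,\theta,\nu,\bar\nu$, where $\theta=\theta(|\lambda|^2)$ and $|\nu|^2=\theta$. For $\lambda=\ii y$, every tensor product of the saddles above is stable.
\end{lemma}

\begin{proof}
Evaluate $w,\xi,h,\theta$ at $w=|\lambda|^2$, and put $a_\pm=(1\pm\xi)/(1\pm w\xi)$. On functions of $\sigma\sigma'$, the operator $A(\lambda)$ is real and has determinant $wa_+a_-=\theta$. Its eigenvalues there are thus $1$ and $\theta$. The functions $e_\pm=\sigma\pm\sigma'$ span the orthogonal complement, and $(T_\lambda\otimes T_{\bar\lambda})e_\pm=\Re\lambda\,e_\pm+\ii\Im\lambda\,e_\mp$. After normalising $e_\pm$, the matrix of $A(\lambda)$ on their span is
\[
\begin{pmatrix}a_+\Re\lambda&\ii\sqrt{a_+a_-}\,\Im\lambda\\ \ii\sqrt{a_+a_-}\,\Im\lambda&a_-\Re\lambda\end{pmatrix}.
\]
It has determinant $\theta$ and a small real trace, which proves the first claim. For $\lambda=\ii y$ it is diagonal in a real orthonormal basis, with eigenvalues $\pm\ii\sqrt\theta$. So a nontrivial eigenvalue of $A(\ii y)^{\otimes r}$ either equals $\pm\ii\sqrt\theta$ or has modulus at most $\theta$. Since $\theta<1/\kappa$, it lies in $\mathcal D$.
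\end{proof}

\begin{corollary}\label{cor:wick}
For every $r\ge1$ there is a neighbourhood $U_r$ of $\ii y$ with the following property. Uniformly for $\lambda_1,\dots,\lambda_r,\lambda_1',\dots,\lambda_r'\in U_r$ with a common argument,
\[
\E\Bigl[X_{\bl}\prod_{j}Z_G(\lambda_j)\overline{Z_G(\lambda_j')}\Bigr]=2^r\sum_{\varpi\in\mathfrak S_r}e^{n\sum_jf(\lambda_j\bar\lambda'_{\varpi(j)})}\Bigl(\det(1-\kappa A_\varpi^\circ)^{-1/2}\prod_ic_{l_i}\tr A_\varpi^{l_i}+o(1)\Bigr),
\]
where $A_\varpi=\bigotimes_jA(\lambda_j,\bar\lambda'_{\varpi(j)})$. With $r$ factors $Z_G$ and $r'\ne r$ factors $\overline{Z_G}$, at arbitrary points near $\ii y$, the expectation is $O\bigl(e^{n((r+r')f(w)/2-c)}\bigr)$ for some $c>0$.
\end{corollary}

\begin{proof}
When all parameters equal $\ii y$, Proposition~\ref{prop:cube} shows that $|Q_B|$ is maximal on exactly $2^rr!$ circles. They pass through stable saddles, by Lemma~\ref{lem:spectrum}. For nearby parameters with a common argument, the products $\lambda_j\bar\lambda_i'$ are real. So each saddle persists, with value $\prod_jN(\lambda_j\bar\lambda'_{\varpi(j)})^2$. Apply Proposition~\ref{prop:laplace} to each of them. Outside their neighbourhoods we have $|Q_B|\le N^{2r}-c$ by continuity, and this part is exponentially smaller than every term. If $r\neq r'$ there is no admissible matching, so $|Q_B|\le N^{r+r'}-c$ on all of $\Sp$.
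\end{proof}

The constants in this formula are explained by short cycles. For $\lambda$ near $\ii y$ put
\[
1+\delta_l(\lambda):=\tr A(\lambda)^l=|1+\nu^l|^2>0,\qquad\Xi(\lambda):=\det(1-\kappa A(\lambda)^\circ)^{-1/2}>0,
\]
\[
W_m(\lambda):=\prod_{l\le m}(1+\delta_l(\lambda))^{\sC_l}e^{-c_l\delta_l(\lambda)},\qquad W(\lambda):=\lim_{m\to\infty}W_m(\lambda).
\]
Since $|\delta_l|\le3\theta^{l/2}$ and $\kappa\theta<1$, we have $\sum c_l\delta_l^2<\infty$. Hence $\log W_m$ converges almost surely, and $W>0$. The identity $\E u^{\sC_l}=e^{c_l(u-1)}$ shows that $W_m$ and $W/W_m$ are bounded in every $L^r$, uniformly in $m$. It also gives
\[
\E\prod_jW(\lambda_j)=\exp\sum_lc_l\Bigl(\prod_j(1+\delta_l(\lambda_j))-1-\sum_j\delta_l(\lambda_j)\Bigr).
\]
In particular $W$ is continuous in $\lambda$ as an element of $L^2$.

Let $A=\bigotimes_jA(\lambda_j)$. The last bracket equals $\sum\eta^l$, summed over those eigenvalues $\eta$ of $A$ that have at least two nontrivial factors. These satisfy $|\eta|<1/\kappa$, so the exponential is $\prod_\eta(1-\kappa\eta)^{-1/2}$. The eigenvalues with one nontrivial factor account for $\prod_j\Xi(\lambda_j)$. Weighting by $\prod_jW(\lambda_j)$ keeps the $\sC_l$ independent Poisson variables and changes their means to $c_l\tr A^l$. We conclude that
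\begin{equation}\label{eq:W}
\det(1-\kappa A^\circ)^{-1/2}\prod_ic_{l_i}\tr A^{l_i}=\prod_j\Xi(\lambda_j)\cdot\E\Bigl[\mathsf X_{\bl}\prod_jW(\lambda_j)\Bigr].
\end{equation}

\section{Accumulation of zeros}\label{sec:zeros}

Let $\mu_G=n^{-1}\sum_{Z_G(\lambda)=0}\delta_\lambda$, with zeros counted by multiplicity. We say that $\mu_G\to\mu$ on an open set $U$ if $\int\varphi\,d\mu_G\to\int\varphi\,d\mu$ in probability for all $\varphi\in C_c(U)$. The Gaussian entire function is $\sum_{j\ge0}g_jz^j/\sqrt{j!}$, with independent standard complex Gaussians $g_j$.

\begin{theorem}[Main result]\label{thm:main}
Let $k\ge3$. Draw $G$ from the configuration model, or uniformly from the simple $k$-regular graphs on $n$ vertices.
\begin{enumerate}
\item[(a)] Every compact subset of $\mathcal L:=\{\kappa|\lambda|^2+(\kappa-1)|\Re\lambda|<1\}$ is free of zeros of $Z_G$ with high probability.
\item[(b)] There are a neighbourhood $\mathcal U_c$ of $1/\kappa$ and a conformal map $\tau$ from $\mathcal U_c$ onto a disc centred at $\tau(1/\kappa)=0$, such that $\tau=\sqrt f$ for real $\lambda>1/\kappa$. On $\mathcal U_c$, the measure $\mu_G$ converges to $\frac1{2\pi}|(\tau^2)'(\lambda)|\,|d\lambda|$ on the two arcs $\arg\tau=\pm\pi/4$.
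\item[(c)] There is an open set $\mathcal U\supset\{\pm\ii y:\kappa^{-1/2}<y<1\}$ such that
\[
n^{-1}\log|Z_G(\lambda)|\to\tfrac12f(|\lambda|^2)\qquad\text{in }L^1_{\rm loc}(\mathcal U),\text{ in probability}.
\]
On $\mathcal U$, the measure $\mu_G$ converges to the measure with Lebesgue density $\rho(\lambda)=\pi^{-1}(wf')'|_{w=|\lambda|^2}$, which is given by \eqref{eq:density}.
\item[(d)] Let $\kappa^{-1/2}<y<1$. The point process
\[
\bigl\{\sqrt{\pi\rho(\ii y)n}\,(\lambda-\ii y):Z_G(\lambda)=0\bigr\}
\]
converges in distribution to the zero set of the Gaussian entire function. Moreover, $\log|Z_G(\ii y)|-\frac n2f(y^2)$ is tight.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:34}
For $k=3$ and $k=4$ one can eliminate $h$. With $w=|\lambda|^2$ in the formulas for $\rho$, this gives
\begin{align*}
k=3:&\quad e^{2f(w)}=\frac{4w^3}{3w-1},&\rho&=\frac3{2\pi(3w-1)^2},\\
k=4:&\quad e^{f(w)}=\frac{8w^2}{6w-1-w^2},&\rho&=\frac{2(3w^2-2w+3)}{\pi(w^2-6w+1)^2}.
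\end{align*}
The case $k=4$ is the running example of \cite{Wie26}. The arcs in (b) lie on the curve $8|\lambda|^2=|\lambda^2-6\lambda+1|$, along which the zeros of $\E Z_G$ accumulate \cite[Example 4.3]{Wie26}. That curve meets the imaginary axis where $63y^4-34y^2-1=0$, that is, at $y\approx\pm0.753$. These points lie in $\mathcal U$. Near them, the limit measure of a typical graph gives the curve no mass.
\end{example}

Statements that hold with high probability survive conditioning on simplicity. So in (a)--(c) it suffices to treat the configuration model. We use the following compactness theorem \cite[Theorem 4.1.9]{Hor90}. A sequence of subharmonic functions on $\CC$ that is locally uniformly bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$. Along this subsequence,
\begin{equation}\label{eq:hartogs}
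\limsup_n\max_K(u_n-u)\le\max_K(v-u)
\end{equation}
for every compact set $K$ and every continuous function $u$ on $K$.

\begin{lemma}\label{lem:potential}
Let $P_n$ be random polynomials with $P_n(0)=1$ and $|P_n(\lambda)|\le(1+|\lambda|)^M$, and put $u_n=n^{-1}\log|P_n|$. Let $u$ be continuous on an open set $U$, with $\E|P_n|^2\le e^{2n(u+o(1))}$ locally uniformly in $U$. Call a compact set $K\subset U$ \emph{good} if $\PP(\max_K(u_n-u)<-\epsilon)\to0$ for all $\epsilon>0$. Assume one of the following.
\begin{enumerate}
\item[(i)] Every closed disc in $U$ is good.
\item[(ii)] The function $u$ is harmonic on an open subset of full measure in $U$, and each component of that subset contains a good point.
\end{enumerate}
Then $u_n\to u$ in $L^1_{\rm loc}(U)$ in probability. The zero counting measures, divided by $n$, converge to $\Delta u/2\pi$ on $U$.
\end{lemma}

\begin{proof}
By the sub-mean value inequality for $|P_n|^2$ and Markov's inequality, $u_n\le u+\epsilon$ holds on any compact subset of $U$ with high probability. Every subsequence thus has a further subsequence along which, almost surely, these bounds and the bounds for countably many good sets hold eventually. The compactness theorem applies, since $u_n(0)=0$. Any limit $v$ satisfies $v\le u$ on $U$, and \eqref{eq:hartogs} gives $\max_K(v-u)=0$ for the good sets $K$.

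In case (i), $v=u$ on a dense set, and hence everywhere by upper semicontinuity. In case (ii), $v=u$ on each component by the maximum principle. The last claim follows by applying the Laplacian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By conjugation it suffices to work in a small disc $U\subset U_1\cap U_2$ around a point $\ii y$ with $y>0$. We apply Lemma~\ref{lem:potential} with $u=\frac12f(|\lambda|^2)$, for which $\Delta u/2\pi=\rho$. The upper bound is Corollary~\ref{cor:wick} with $r=1$. It remains to verify (i).

Put $Y(\lambda)=|Z_G(\lambda)|^2e^{-nf(|\lambda|^2)}/(2\Xi(\lambda))$. For $\lambda,\lambda'\in U$ with the same argument, Corollary~\ref{cor:wick} and \eqref{eq:W} give
\begin{equation}\label{eq:YY}
\E[Y(\lambda)X_{\bl}]\to\E[W(\lambda)\mathsf X_{\bl}],\qquad\E[Y(\lambda)Y(\lambda')]\to(1+\mathbf 1_{\lambda=\lambda'})\,\E[W(\lambda)W(\lambda')].
\end{equation}
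Indeed, for $\lambda\ne\lambda'$ the transposition in $\mathfrak S_2$ is exponentially negligible. This is because $f$ is a strictly convex function of $\log w$ by \eqref{eq:density}, so that $2f(|\lambda\lambda'|)<f(|\lambda|^2)+f(|\lambda'|^2)$.

Let $K\subset U$ be a closed disc with centre $\lambda_*$, and let $\epsilon>0$. Choose $m$ distinct points $\lambda_j\in K$ on the ray through $\lambda_*$ with $\|W(\lambda_j)-W(\lambda_*)\|_2\le\epsilon$. Choose a bounded real function $\chi$ of finitely many cycle counts with $\|\chi(\sC)-W(\lambda_*)\|_2\le\epsilon$. Let $Y_{\rm av}$ and $W_{\rm av}$ be the averages over the $\lambda_j$. By \eqref{eq:YY} and Lemma~\ref{lem:transfer},
\[
\lim_n\E(Y_{\rm av}-\chi(C))^2=\E(W_{\rm av}-\chi(\sC))^2+m^{-2}\sum_j\E W(\lambda_j)^2\le4\epsilon^2+O(1/m).
\]
Chebyshev's inequality gives, for $\delta>0$,
\[
\limsup_n\PP\bigl(\max_KY\le\delta\bigr)\le\PP\bigl(W(\lambda_*)\le3\delta\bigr)+O\bigl((\epsilon^2+1/m)/\delta^2\bigr).
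\]
Let $\epsilon\to0$ and $m\to\infty$, and then let $\delta\to0$. Since $W(\lambda_*)>0$ almost surely, $K$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $\varphi(s)=f(y^2e^s)$ and $b=\varphi''(0)=\pi y^2\rho(\ii y)$. Write $W=W(\ii y)$, and define the entire function
\[
F_n(z):=\frac{Z_G(\ii y\,e^{z/\sqrt n})}{\sqrt{2\Xi(\ii y)}}\exp\Bigl(-\frac n2\varphi(0)-\sqrt n\,\varphi'(0)z-\frac b2z^2\Bigr).
\]
Corollary~\ref{cor:wick}, with all parameters equal, shows that $\E|F_n(z)|^{2r}$ is bounded locally uniformly in $z$, for every $r$. For real $z_j$ and $z_j'$ the parameters have a common argument. Taylor's formula for $\varphi$, Corollary~\ref{cor:wick}, \eqref{eq:W} and Lemma~\ref{lem:transfer} then give
\begin{equation}\label{eq:moments}
\E\Bigl[\chi(C)\prod_{j\le r}F_n(z_j)\prod_{j\le r'}\overline{F_n(z_j')}\Bigr]\to\mathbf 1_{r=r'}\,\E[\chi(\sC)W^r]\sum_{\varpi\in\mathfrak S_r}\prod_je^{bz_j\bar z'_{\varpi(j)}}
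\end{equation}
for every bounded function $\chi$ of finitely many cycle counts. The left side is holomorphic in $(z_j,\bar z_j')$ and locally bounded. By Vitali's theorem, \eqref{eq:moments} holds locally uniformly for complex arguments.

Let $\chi_m=\min(m,W_m^{-1/2})$, viewed as a function of the first $m$ cycle counts. Then $\chi_m^2W\to1$ almost surely. The convergence also holds in every $L^r$, since $\chi_m^2W\le W/W_m$. Let $I$ be $1$ for the configuration model, and the indicator of $C_1=C_2=0$ for simple graphs. Apply \eqref{eq:moments} with $\chi=I\chi_m^{r+r'}$, and let $m=m(n)\to\infty$ slowly enough. Given $I=1$, all mixed moments of $\chi_{m(n)}(C)F_n$ then converge locally uniformly to those of the circular Gaussian function with covariance $e^{bz\bar z'}$.

Gaussian vectors are determined by their moments, and the second moments give tightness among entire functions. So $\chi_{m(n)}(C)F_n$ converges in distribution to the Gaussian entire function evaluated at $\sqrt b\,z$. The prefactor is a positive constant in $z$, and Hurwitz's theorem gives convergence of the zeros of $F_n$. We have $\sqrt n(\lambda-\ii y)=\ii yz+o(1)$ locally uniformly, and the limit process is rotation invariant. This proves the first claim. If $m(n)$ grows slowly enough, then $\log\chi_{m(n)}(C)$ is tight as well, and the second claim follows by setting $z=0$.
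\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Weissler's theorem \cite{Wei79} for the exponents $p\le2\le k$ states that $\|T_\lambda\|_{p\to k}\le1$ on two points if and only if
\[
\kappa(\Re\lambda\zeta)^2+(\Im\lambda\zeta)^2\le(\Re\zeta)^2/\kappa+(\Im\zeta)^2\qquad\text{for all }\zeta\in\CC .
\]
This says that the matrix
$\left(\begin{smallmatrix}\kappa\Re\lambda&-\sqrt\kappa\,\Im\lambda\\ \sqrt\kappa\,\Im\lambda&\Re\lambda\end{smallmatrix}\right)$
has norm at most $1$, which is equivalent to $\lambda\in\overline{\mathcal L}$.

Let $\lambda\in\mathcal L$ and $B=T_\lambda\otimes T_{\bar\lambda}$, and choose $0<s<1$ with $\lambda/s\in\mathcal L$. Tensorising as in \eqref{eq:tensor} gives $\|Bt\|_k\le\|(T_s\otimes T_s)t\|_p$. By strict convexity this is less than $\|t\|_p$ unless $t$ is constant. So $|Q_B|$ is maximal only at the constants. The saddle $t=1$ has value $1$, and it is stable because $\lambda,\bar\lambda,|\lambda|^2\in\mathcal D$. By Proposition~\ref{prop:laplace}, $\E|Z_G|^2$ is locally bounded on $\mathcal L$. Hence $Z_G$ is tight as a random holomorphic function on $\mathcal L$.

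Short cycles are disjoint with high probability. So any fixed number of Taylor coefficients of $Z_G$ agree with those of $\prod_l(1+\lambda^l)^{C_l}$ with high probability. It follows that $Z_G$ converges in distribution to
\[
(1-\kappa\lambda)^{-1/2}\prod_l(1+\lambda^l)^{\sC_l}e^{-c_l\lambda^l}.
\]
For $r<\kappa^{-1/2}$, the sums $\sum\sC_lr^{2l}$ and $\sum|\sC_l-c_l|r^l$ have finite means. The product therefore converges almost surely on $\mathcal L$ and has no zeros there. The claim follows, since having no zero on a given compact set is an open condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The saddle at the critical point is degenerate, and here the spherical integral of \cite[Proposition 2.6]{Wie26} is more convenient. Put
\[
V_\lambda(x)=\av{(x_0+\sqrt\lambda\,x_1\sigma)^k},\qquad V(x)=\av{(x_0+\sqrt\lambda\,x_1\sigma+\sqrt{\lambda'}x_2\sigma'+\sqrt{\lambda\lambda'}\,x_3\sigma\sigma')^k}.
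\]
For a standard Gaussian vector $x$, the Gaussian pairing formula gives $\E[Z_G(\lambda)Z_G(\lambda')]=\E V(x)^n/(kn-1)!!$, and similarly for $\E Z_G(\lambda)$. In polar coordinates,
\begin{equation}\label{eq:sphere}
\E Z_G(\lambda)=\gamma_n\int_{S^1}V_\lambda^n,\qquad\E[Z_G(\lambda)Z_G(\lambda')]=\gamma_n'\int_{S^3}V^n,
\end{equation}
where $\gamma_n$ and $\gamma'_n$ are bounded above and below by powers of $n$.

\smallskip\noindent\emph{Localisation.} Lemma~\ref{lem:real} and duality give $\max_{S^1}|V_\lambda|=\|T_{\sqrt\lambda}\|_{2\to k}^k=e^{f(\lambda)}$ for $0<\lambda<1$. For $\lambda=1/\kappa$ only the constants are extremal. The chain \eqref{eq:tensor} with exponents $(2,k)$ then shows that, for $\lambda=\lambda'=1/\kappa$, we have $|V|<1$ on $S^3$ except at $(\pm1,0,0,0)$.

Near these two points use the coordinates $x\propto(1,v_1,v_2,v_1v_2+s)$ with $|v_1|,|v_2|,|s|\le\epsilon$. We first fix a small $\epsilon$, and then take $\lambda$ and $\lambda'$ close to $1/\kappa$. The rest of the sphere contributes an exponentially small amount. Locally the integrand is $e^{n\Phi}$ times a fixed holomorphic density, where $\Phi=\log V(x)-\frac k2\log\sum x_j^2$. Put
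\[
\Psi_\lambda(v):=\log V_\lambda(1,v)-\tfrac k2\log(1+v^2),\qquad\Psi_1=\Psi_\lambda(v_1),\quad\Psi_2=\Psi_{\lambda'}(v_2).
\]
At $s=0$ both $V$ and $\sum x_j^2$ factorise, and we find
\[
\Phi=\Psi_1+\Psi_2,\qquad\partial_s\Phi=\frac{\Psi_1'\Psi_2'}k+\frac{v_2\Psi_1'}{1+v_2^2}+\frac{v_1\Psi_2'}{1+v_1^2}.
\]
At the base point, $\partial_s^2\Phi=k(1/\kappa-1)<0$. Maximising over real $s$ therefore gives, for complex $|v_1|,|v_2|\le2\epsilon$,
\begin{equation}\label{eq:decouple}
\Re\Phi\le\Re\Psi_1+\Re\Psi_2+O(\epsilon^2)\bigl(|\Psi_1'|^2+|\Psi_2'|^2\bigr).
\end{equation}

\smallskip\noindent\emph{Normal form.} The function $\Psi_\lambda$ is even. Its coefficient of $v^2$ is $\frac k2(\kappa\lambda-1)$, and at $\lambda=1/\kappa$ its coefficient of $v^4$ is $-k^2(k-2)/(12\kappa)<0$. Apply the holomorphic Morse lemma with a parameter in the variable $v^2$. It provides an odd coordinate $z=z(\lambda,v)$, real for real arguments, in which
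\[
\Psi_\lambda=2\tau(\lambda)z^2-z^4,\qquad\tau(1/\kappa)=0,\quad\tau'(1/\kappa)>0 .
\]
For real $\lambda>1/\kappa$ we get $\tau^2=\max\Psi_\lambda=f(\lambda)$. Let $\mathcal U_c$ be the preimage of a small disc under $\tau$. Define $u=\Re\tau^2$ where $|\arg\tau|\le\pi/4$, and $u=0$ elsewhere. Then $u\ge0$ is continuous, and $\Delta u/2\pi$ is the measure in the statement.

\smallskip\noindent\emph{Contour.} We construct a path of bounded length from $-\epsilon$ to $\epsilon$ in $\{|v|\le2\epsilon\}$ on which
\begin{equation}\label{eq:contour}
\Re\Psi_\lambda+\tfrac13|\Psi_\lambda'|^2\le u(\lambda).
\end{equation}
Let $L=z(1/\kappa,\epsilon)^2$. If $\Re\tau\le0$, let $z^2$ run from $0$ to $L$. If $\Re\tau>0$, let it run straight from $0$ to $\tau$, and then to $\tau+L$. In both cases $\Re(2\tau z^2-z^4)\le u$ along the way. The two square roots form a path through $v=0$, whose ends tend to $\pm\epsilon$ as $\lambda\to1/\kappa$.

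Now move each point $v$ of this path to $v-\overline{\Psi_\lambda'(v)}$. We may assume $|\Psi_\lambda''|\le\frac12$. The move then lowers $\Re\Psi_\lambda$ by at least $\frac34|\Psi_\lambda'(v)|^2$, and multiplies $|\Psi_\lambda'|$ by at most $\frac32$. This gives \eqref{eq:contour}. The new ends are $\pm\epsilon+O(\epsilon^3)$, and we join them to $\pm\epsilon$ by segments. On these, $\Re\Psi_\lambda\le-c\epsilon^4$ and $|\Psi_\lambda'|^2=O(\epsilon^6)$, so \eqref{eq:contour} holds there too.

Take $\lambda'=\bar\lambda$, and deform the integrals over $v_1$ and $v_2$ to these paths. By \eqref{eq:decouple} and \eqref{eq:contour},
\begin{equation}\label{eq:second}
\E|Z_G(\lambda)|^2\le n^{O(1)}e^{2nu(\lambda)}\qquad\text{uniformly on }\mathcal U_c .
\end{equation}

\smallskip\noindent\emph{Lower bound.} The two arcs cut $\mathcal U_c$ into two components, and $u$ is harmonic on each. A real point $\lambda<1/\kappa$ is good, since $Z_G(\lambda)\ge1$. At a real point $\lambda>1/\kappa$, the first integrand in \eqref{eq:sphere} is nonnegative, because $k$ or $n$ is even. Hence $\E Z_G(\lambda)\ge n^{-O(1)}e^{nu(\lambda)}$. By \eqref{eq:second} and the Paley--Zygmund inequality, $Z_G(\lambda)\ge\frac12\E Z_G(\lambda)$ with probability at least $n^{-O(1)}$.

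Switching two edges changes $\log Z_G(\lambda)$ by a bounded amount. By the concentration inequality \cite[Theorem 2.19]{Wor99}, $\log Z_G(\lambda)$ lies within $n^{2/3}$ of its mean with probability $1-O(e^{-cn^{1/3}})$. So this point is good as well, and Lemma~\ref{lem:potential}(ii) completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not give the whole phase diagram. The sets $\mathcal U$ and $\mathcal U_c$ come from continuity arguments and are not explicit, and we do not determine how the arcs continue. The real half-line $\lambda<-\kappa^{-1/2}$, where replica symmetry breaking sets in \cite{CLMS22}, is also not covered. For even $k$, the identity $Z_G(1/\lambda)=\lambda^{-M}Z_G(\lambda)$ transports all four statements to the exterior of the unit disc.
\end{remark}

\section{Connections to the averaged polynomial and to quantum dynamics}\label{sec:connections}

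The configuration model weights each isomorphism class by the inverse order of its automorphism group. So $\E Z_G$ is a constant multiple of the zero-field Ising polynomial of \cite[Section 5]{Wie26}. The proofs above show when it represents a typical graph.

\begin{corollary}
On $\mathcal U_c$, the zeros of $\E Z_G$ and of a typical $Z_G$ have the same limit measure. For $\kappa^{-1/2}<y<1$, on the other hand, there is a $c>0$ such that $|\E Z_G(\ii y)|\le e^{-cn}|Z_G(\ii y)|$ with high probability.
\end{corollary}

\begin{proof}
The deterministic polynomials $P_n=\E Z_G$ satisfy Lemma~\ref{lem:potential}(ii) on $\mathcal U_c$, by \eqref{eq:second} and the lower bounds that follow it. For the second claim, compare Theorem~\ref{thm:main}(d) with the case $(r,r')=(1,0)$ of Corollary~\ref{cor:wick}.
\end{proof}

The imaginary axis also has a direct physical meaning. Place a qubit on each vertex of $G$ in the state $|+\rangle$, and let the system evolve under the Hamiltonian $\mathcal H=-\sum_{uv\in E_G}\sigma^z_u\sigma^z_v$. The return amplitude at time $t$ is
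\[
\mathcal A_G(t)=\langle+|^{\otimes n}e^{-\ii t\mathcal H}|+\rangle^{\otimes n}=(\cos t)^MZ_G(\ii\tan t).
\]
Singularities of its exponential rate are called dynamical quantum phase transitions \cite{HPK13}.

\begin{corollary}
For $0\le t<\pi/4$ with $\tan^2t\ne1/\kappa$,
\[
n^{-1}\log|\mathcal A_G(t)|^2\to k\log\cos t+f(\tan^2t)\qquad\text{in probability}.
\]
The only singularity of the limit in $[0,\pi/4)$ is at $t=\arctan\kappa^{-1/2}$, where its second derivative jumps.
\end{corollary}

\begin{proof}
Before the critical time, $Z_G(\ii\tan t)$ converges in distribution to a nonzero variable, by the proof of Theorem~\ref{thm:main}(a). After it, apply Theorem~\ref{thm:main}(d). The jump occurs because $f=\tau^2$ just to the right of $1/\kappa$, with $\tau'(1/\kappa)\ne0$.
\end{proof}

\end{document}
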